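\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{urem}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{On Behrend's Inequality for Sets of Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subset[2,\infty)$ satisfy $|n\alpha-\beta|\geq1$ for all distinct $\alpha,\beta\in A$ and all positive integers $n$. Erd\H os asked whether the sum of $1/\alpha$ over $A\cap[2,x]$ must be $O(\log x/\sqrt{\log\log x})$, as it is for sets of integers by a theorem of Behrend. We show that the answer is negative, and that the bound $o(\log x)$ of Koukoulopoulos, Lamzouri and Lichtman is best possible. We also show that Behrend's inequality is nevertheless true on average, up to an $\varepsilon$ in the exponent: the sum of $1/(\alpha\log\alpha)$ over $A\cap[2,x]$ is at most $c(\varepsilon)(\log\log x)^{1/2+\varepsilon}$. The previous bound for this sum was $o(\log\log x)$.
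\end{abstract}

\section{Introduction}

Call a set $A\subset[2,\infty)$ \emph{separated} if $|n\alpha-\beta|\geq1$ for all distinct $\alpha,\beta\in A$ and all positive integers $n$. For such a set let
$$
H_A(x)=\sum_{\alpha\in A,\ \alpha\leq x}\frac1\alpha,\qquad\qquad
F_A(x)=\sum_{\alpha\in A,\ \alpha\leq x}\frac1{\alpha\log\alpha}.
$$
The elements of $A$ are at least $1$ apart, so trivially $H_A(x)\leq\log x$ and $F_A(x)\leq\log\log x+O(1)$.

A set of integers is separated exactly when it is primitive, that is, when none of its elements divides another. In this case much more is true. Erd\H os (\cite{Erdos35}) proved in 1935 that $F_A$ is bounded, and in the same year Behrend (\cite{Behrend}) proved that
\begin{equation}\label{eq:behrend}
H_A(x)=O\left(\frac{\log x}{\sqrt{\log\log x}}\right).
\end{equation}
See \cite{ABL} for a recent treatment of these and related results.

In 1948 Erd\H os (\cite{Erdos48}) raised the problem of extending such results to real numbers. Haight (\cite{Haight}) showed that a separated set has natural density zero if all quotients of distinct elements are irrational. For arbitrary separated sets, Koukoulopoulos, Lamzouri and Lichtman (\cite{KLL}) proved in 2025 that
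\begin{equation}\label{eq:KLL}
H_A(x)=o(\log x),
\end{equation}
from which $F_A(x)=o(\log\log x)$ follows by partial summation. Their proof gives no rate of decay, and they describe the obstacles that keep it from reaching \eqref{eq:behrend}. Whether \eqref{eq:behrend} holds for every separated set is one of the forms in which Erd\H os posed his problem (see \cite{Bloom}).

Our first theorem answers this question. It shows that no rate at all can be added to \eqref{eq:KLL}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_1>0$ such that for every sufficiently large $x$ some separated set $A$ has $H_A(x)\geq c_1\log x$. Moreover, for every positive function $\delta(x)$ that tends to $0$ as $x\to\infty$, there is a separated set $A$ such that $H_A(x)\geq\delta(x)\log x$ for arbitrarily large values of $x$.
\end{theorem}

One may still hope that the values of $x$ at which \eqref{eq:behrend} fails badly are rare. The natural quantity for measuring this is $F_A(x)$, which is essentially the integral of $H_A(t)/\log t$ with respect to $\log\log t$. Thus the averaged form of \eqref{eq:behrend} is $F_A(x)=O(\sqrt{\log\log x})$. Our second theorem proves this up to an $\varepsilon$, uniformly in $A$.

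\begin{theorem}\label{thm:upper}
Let $\varepsilon>0$. There exists $c_2(\varepsilon)>0$ such that every separated set $A$ satisfies
$$F_A(x)\leq c_2(\varepsilon)\,(\log\log x)^{\frac12+\varepsilon}\qquad\text{for all }x\geq16.$$
\end{theorem}

We do not claim that the exponent $\frac12$ is optimal, and the question whether $F_A$ is bounded is not treated in this paper. Theorem \ref{thm:upper} follows from the next statement, which says that a heavy initial segment forces $A$ to be thin in almost every later dyadic interval. It also contains \eqref{eq:KLL}.

\begin{theorem}\label{thm:dyadic}
Let $0<\varepsilon<1$. There exists $c_3(\varepsilon)>0$ such that for every separated set $A$ and every $X\geq16$, the inequality
$$\left|A\cap[2^j,2^{j+1})\right|\leq c_3(\varepsilon)\,\frac{2^j}{(1+F_A(X))^{1-\varepsilon}}$$
holds for all but at most $2(\log\log X)^6\log X$ positive integers $j$.
\end{theorem}

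To prove Theorem \ref{thm:dyadic} we show that the arithmetic progressions $\alpha\Z$, for $\alpha\in A\cap[2,X]$, pass close to most points of $[2^j,2^{j+1})$. We follow the approach of Gilboa and Pinchasi (\cite{GP}) to unions of progressions with distinct differences. They bound the union from below by a second moment, and they control the overlaps through the graph that joins two differences when their quotient lies in
$$R_Z=\left\{\frac ab \;\middle|\; a,b\text{ positive integers, } a,b\leq Z\right\}.$$
Their key step exploits the fact that the fractions along a cycle of this graph multiply to $1$. In an interval of bounded length we have to deal with quotients that are only \emph{near} $R_Z$. The identity still holds for short cycles, and short cycles turn out to be enough to round $A\cap[2,X]$ to a set of rationals in which almost all of these approximate relations are exact.

The count of cycles in \cite{GP} loses a small power of the number of progressions, which is too much here. For the rounded set we use instead the variance estimate of Koukoulopoulos, Maynard and Yang (\cite{KMY}) for the Duffin--Schaeffer problem. This is the only deep result on which we rely. The second moment method was applied to separated sets, on intervals of length tending to infinity, in \cite{Haight} and \cite{KLL}. From \cite{KLL} we also take the restriction to multipliers without small prime factors, an idea that originates in \cite{Erdos35}.

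The rounding is carried out in Section \ref{sec:round}. In Section \ref{sec:overlap} we compare overlaps in a dyadic interval with overlaps in a full period. Theorems \ref{thm:dyadic} and \ref{thm:upper} are proved in Section \ref{sec:union}. Section \ref{sec:tight}, which can be read independently, contains the proof of Theorem \ref{thm:lower}, and Section \ref{sec:further} gives some consequences.

\section{Nearly rational quotients}\label{sec:round}

Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless they carry a subscript. The letter $p$ denotes a prime, and $\omega(d)$ is the number of distinct prime factors of $d$. We use Mertens' estimates freely.

In Sections \ref{sec:round}--\ref{sec:union}, except in the proof of Theorem \ref{thm:upper}, $X$ exceeds a large absolute constant, and
$$u=\log\log X,\qquad k=\lceil23u\rceil,\qquad M=X^{4k},\qquad Z=M^6.$$
The parameter $Y$ always satisfies
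\begin{equation}\label{eq:Y}
\log Y\geq u^6\log X.
\end{equation}
Since $\log Z\ll u\log X$, this implies $Y\geq Z^{30u^4}$.

\begin{defin}
The \emph{weight} of a number $\alpha\geq2$ is $w(\alpha)=1/(\alpha\log\alpha)$, and the weight of a pair $\{\alpha,\beta\}$ is $w(\alpha)w(\beta)$. Put
$$\Delta(\alpha,\beta)=\min_{r\in R_Z}\left|\log\frac\alpha\beta-\log r\right|.$$
The pair $\{\alpha,\beta\}$ is \emph{$Y$-critical} if $0<\Delta(\alpha,\beta)\leq2Z/Y$.
\end{defin}

If a pair is $Y$-critical, then the overlap of $\alpha\Z$ and $\beta\Z$ in $[Y,2Y]$ may be quite different from their overlap in the long run. We show that for most $Y$ a tiny perturbation removes almost all such pairs.

\begin{propos}\label{prop:round}
Let $A_0\subset[3,X-1]$ be separated. For all but at most $2u^6\log X$ positive integers $j$, the number $Y=2^j$ satisfies \eqref{eq:Y} and has the following property. There are rational numbers $\alpha'$, one for each $\alpha\in A_0$, such that
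\begin{equation}\label{eq:move}
\left|\log\frac{\alpha'}{\alpha}\right|\leq\frac1{100Y}
\end{equation}
and such that the $Y$-critical pairs $\{\alpha',\beta'\}$ have total weight $O(u^{-2})$.
\end{propos}

We need two lemmas. The first is the approximate version of the cycle identity.

\begin{lem}\label{lem:cycle}
Let $1\leq s\leq30u^4$, let $\alpha_0,\alpha_1,\ldots,\alpha_s=\alpha_0$ be positive numbers, and let $r_1,\ldots,r_s\in R_Z$ satisfy
$$\left|\log\frac{\alpha_i}{\alpha_{i-1}}-\log r_i\right|\leq\frac1{ZY}\qquad(1\leq i\leq s).$$
Then $r_1r_2\cdots r_s=1$.
\end{lem}

\begin{proof}
The product $r=r_1\cdots r_s$ is a quotient of two positive integers not exceeding $Z^s$. If $r\neq1$, then $|\log r|\geq Z^{-s}$. But summing the hypotheses gives $|\log r|\leq s/(ZY)<1/Y\leq Z^{-s}$.
\end{proof}

The second lemma explains why long cycles can be ignored. It is a weighted form of the standard bound for the diameter of a connected graph in terms of its minimum degree.

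\begin{lem}\label{lem:graph}
Let $G$ be a finite graph whose vertices have positive weights with sum $W$, and give each edge the product of the weights of its ends. Let $\tau>0$. Call a vertex \emph{heavy} if its closed neighborhood has weight at least $\tau$, and \emph{light} otherwise. Then:
\begin{enumerate}
\item The edges with a light end have total weight at most $\tau W$.
\item Two vertices joined by a path of heavy vertices are at distance at most $5W/\tau$ in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The edges at a light vertex of weight $w$ have total weight at most $\tau w$. This gives the first claim.

For the second, choose a maximal family of heavy vertices with pairwise disjoint closed neighborhoods, and call them centers. Their number $s$ is at most $W/\tau$. By maximality we can assign to each heavy vertex a center at distance at most $2$ from it. A path of heavy vertices then gives a sequence of centers in which consecutive terms are at distance at most $5$. Cutting out the parts between repeated terms, we may assume that the sequence has at most $s$ terms. So the ends of the path are at distance at most $2+5(s-1)+2\leq5s$.
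\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
The total weight $W$ of $A_0$ is at most $2u$. Call a pair of elements of $A_0$ \emph{intermediate} for $Y$ if
$$\frac1{ZY}<\Delta(\alpha,\beta)\leq\frac{3Z}Y.$$
Each pair is intermediate for $O(\log Z)$ of the numbers $Y=2^j$. Hence the number of $j$ for which the intermediate pairs have total weight more than $u^{-2}$ is
$$O(u^2W^2\log Z)=O(u^5\log X).$$
We discard these $j$, and also those for which \eqref{eq:Y} fails. As $1/\log2<2$ and $X$ is large, at most $2u^6\log X$ values are discarded. Fix one of the remaining values $Y=2^j$.

Let $G$ be the graph on $A_0$ in which distinct $\alpha,\beta$ are adjacent if $\Delta(\alpha,\beta)\leq1/(ZY)$. Label the step from $\beta$ to $\alpha$ along an edge by the fraction $r\in R_Z$ with $|\log(\alpha/\beta)-\log r|\leq1/(ZY)$. By Lemma \ref{lem:cycle} with $s=2$ this fraction is unique, and the reverse step has label $1/r$. Apply Lemma \ref{lem:graph} with $\tau=u^{-3}$, so that $5W/\tau\leq10u^4$.

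Choose a root in each connected component of the subgraph induced by the heavy vertices. If $\alpha$ is a root or a light vertex, let $\alpha'$ be any rational number with $|\log(\alpha'/\alpha)|\leq1/(ZY)$. If $\alpha$ is any other vertex, let $\alpha_0$ be the root of its component. Choose a path in $G$ from $\alpha_0$ to $\alpha$ of length at most $10u^4$, and let $\alpha'$ be $\alpha_0'$ times the product of the labels on this path. In all cases
$$\left|\log\frac{\alpha'}\alpha\right|\leq\frac{10u^4+1}{ZY},$$
which gives \eqref{eq:move}. In particular the numbers $\alpha'$ are distinct and $w(\alpha')\asymp w(\alpha)$.

Suppose that $\alpha$ and $\beta$ are adjacent heavy vertices. The edge between them and their two chosen paths form a closed walk of length at most $20u^4+1$. By Lemma \ref{lem:cycle}, $\alpha'/\beta'$ equals the label of the step from $\beta$ to $\alpha$. Hence $\Delta(\alpha',\beta')=0$.

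Now let $\{\alpha',\beta'\}$ be $Y$-critical. By \eqref{eq:move} we have $\Delta(\alpha,\beta)\leq3Z/Y$. So $\{\alpha,\beta\}$ is either an intermediate pair or an edge of $G$, and in the latter case it has a light end. The total weight of such pairs is at most $u^{-2}+\tau W\leq3u^{-2}$.
\end{proof}

\section{Overlaps of thickened progressions}\label{sec:overlap}

Throughout this section $B\subset[2,X]$ is a set of rational numbers such that
\begin{equation}\label{eq:half}
|n\alpha-\beta|\geq\tfrac12\qquad\text{for all distinct }\alpha,\beta\in B\text{ and all integers }n\geq1.
\end{equation}
The case $n=1$ shows that
\begin{equation}\label{eq:sums}
|B\cap[2,t]|\leq2t,\qquad\sum_{\alpha\in B}\frac1{\alpha^2}\ll1,\qquad\sum_{\alpha\in B}\frac1\alpha\ll\log X,\qquad\sum_{\alpha\in B}w(\alpha)\ll u.
\end{equation}
For $\alpha\in B$ define
$$P_\alpha=\prod_{p\leq\alpha^4}p,\qquad\qquad N_\alpha=\{m\alpha\mid m\in\Z,\ \gcd(m,P_\alpha)=1\}.$$
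The purpose of this definition is the following obvious fact:
\begin{equation}\label{eq:rough}
\text{if $b\geq2$ is an integer and $N_\alpha$ meets $b\alpha\Z$, then $b>\alpha^4$.}
\end{equation}
Let $f_\alpha$ be the indicator function of $N_\alpha+(-\frac12,\frac12)$, and let $f=\sum_{\alpha\in B}f_\alpha$. For $\gamma\geq2$ let $\chi_\gamma$ be the indicator function of $\gamma\Z+(-\frac12,\frac12)$.

Fix a positive integer $L$ that is an integer multiple of every $P_\alpha\alpha$, and write
$$\E g=\frac1L\int_0^Lg(x)\,dx,\qquad\qquad\E_Yg=\frac1Y\int_Y^{2Y}g(x)\,dx.$$
The number $L$ is a period of every $f_\alpha$, and it may be enormously larger than $Y$. We have
\begin{equation}\label{eq:mean}
\mu:=\E f=\sum_{\alpha\in B}\frac1\alpha\prod_{p\leq\alpha^4}\left(1-\frac1p\right)\asymp\sum_{\alpha\in B}w(\alpha).
\end{equation}

\begin{propos}\label{prop:local}
If the $Y$-critical pairs in $B$ have total weight $K$, then
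$$\E_Y(f-\mu)^2\leq\E(f-\mu)^2+O(1+u^2K).$$
\end{propos}

We will estimate $\E_Yf_\alpha f_\beta$ for one pair at a time. The coprimality conditions are handled by Brun's pure sieve, in the following form.

\begin{lem}\label{lem:sieve}
Let $P,P'$ be squarefree positive integers with no prime factor above $X^4$, and let
$$C=\{(m,n)\in\Z^2\mid\gcd(m,P)=\gcd(n,P')=1\}.$$
Let $\nu,\nu'$ be finite positive measures on $\Z^2$ and let $\rho>0$. Suppose that whenever $d\mid P$, $d'\mid P'$ and $dd'\leq M$,
$$\nu(d\Z\times d'\Z)=\nu'(d\Z\times d'\Z)+O(M^{-3}),\qquad\nu'(d\Z\times d'\Z)\leq\frac\rho{dd'}+O(M^{-3}).$$
Then $\nu(C)=\nu'(C)+O\left(\rho(\log X)^{-23}+M^{-1}\right)$.
\end{lem}

\begin{proof}
In the sums below $d\mid P$ and $d'\mid P'$. The Bonferroni inequalities give, at every point of $\Z^2$,
$$\Bigl|1_C-\sum_{\omega(d)+\omega(d')<k}(-1)^{\omega(d)+\omega(d')}1_{d\Z\times d'\Z}\Bigr|\leq\sum_{\omega(d)+\omega(d')=k}1_{d\Z\times d'\Z}.$$
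Every term has $dd'\leq X^{4k}=M$, so there are at most $M^2$ terms. Integrating against $\nu$ and against $\nu'$, we get
$$|\nu(C)-\nu'(C)|\leq2\rho\sum_{\omega(d)+\omega(d')=k}\frac1{dd'}+O(M^{-1}).$$
Since $2\sum_{p\leq X^4}1/p\leq3u$ and $k\geq23u>3e^2u$, the last sum is at most
\[\frac{(3u)^k}{k!}\leq\left(\frac{3eu}k\right)^k\leq e^{-k}\leq(\log X)^{-23}.\qedhere\]
\end{proof}

\begin{lem}\label{lem:noncritical}
If $\beta<\alpha$ are elements of $B$ and $\{\alpha,\beta\}$ is not $Y$-critical, then
$$\E_Yf_\alpha f_\beta\leq\E f_\alpha f_\beta+O\left(\frac1{\alpha\beta(\log X)^{23}}+\frac1{\alpha^5}\right).$$
\end{lem}

\begin{proof}
For $(m,n)\in\Z^2$ let $g_{m,n}$ be the indicator function of the set of $x$ with $|x-m\alpha|<\frac12$ and $|x-n\beta|<\frac12$. Define measures on $\Z^2$ by $\nu(m,n)=\E_Yg_{m,n}$ and $\nu'(m,n)=\E g_{m,n}$. With $P=P_\alpha$ and $P'=P_\beta$ we have
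$$\nu(C)=\E_Yf_\alpha f_\beta,\qquad\nu'(C)=\E f_\alpha f_\beta.$$
We will apply Lemma \ref{lem:sieve} with $\rho=1/(\alpha\beta)$. Its error term is acceptable, because $M^{-1}\leq\alpha^{-5}$. Fix $d\mid P$ and $d'\mid P'$ with $dd'\leq M$, and put $\gamma=d\alpha$ and $\gamma'=d'\beta$.

\medskip
\emph{Case 1: $\Delta(\alpha,\beta)>2Z/Y$.} Let $\theta=\gamma/\gamma'$, so that $1/(MX)\leq\theta\leq MX$. By Dirichlet's theorem there are coprime integers $\ell,q$ with $1\leq q\leq Y/Z$ and $|q\theta-\ell|\leq Z/Y$. Then $1\leq\ell\leq2qMX$, and
$$\left|\log\frac\alpha\beta-\log\frac{d'\ell}{dq}\right|=\left|\log\frac{q\theta}\ell\right|\leq\frac{2Z}Y.$$
If $q\leq M^3$, then $d'\ell/(dq)\in R_Z$, contrary to the assumption of this case. Hence $q>M^3$.

Let $\phi(t)=\max\{0,1-\gamma'\|t\|\}$, where $\|t\|$ is the distance from $t$ to $\Z$. Over one period $\phi$ has integral $1/\gamma'$ and total variation $2$. For any interval $I$ of length $Y$,
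$$\int_I\chi_\gamma\chi_{\gamma'}=\sum_{m:\ m\gamma\in I}\phi(m\theta)+O(1).$$
We have $|\theta-\ell/q|\leq q^{-2}$. So, as $m$ runs over $q$ consecutive integers, the points $m\theta$ modulo $1$ are obtained from $q$ equally spaced points by moving each by at most $1/q$. The sum of $\phi(m\theta)$ over such a block is therefore $q/\gamma'+O(1)$ (the Denjoy--Koksma inequality). Splitting the range of $m$ into blocks gives
$$\frac1Y\int_I\chi_\gamma\chi_{\gamma'}=\frac1{\gamma\gamma'}+O\left(\frac1q+\frac qY\right)=\frac\rho{dd'}+O(M^{-3}).$$
This holds for every $I$, so it also holds for the mean over a period. Since $\nu(d\Z\times d'\Z)=\E_Y\chi_\gamma\chi_{\gamma'}$ and $\nu'(d\Z\times d'\Z)=\E\chi_\gamma\chi_{\gamma'}$, Lemma \ref{lem:sieve} applies.

\medskip
\emph{Case 2: $\Delta(\alpha,\beta)=0$.} Write $\alpha/\beta=a/b$ in lowest terms. Then $a,b\leq Z$, and $b\geq2$ by \eqref{eq:half}. Modify both measures by deleting the points $(m,n)$ with $m\alpha=n\beta$. This does not increase $\nu'(C)$. A deleted point has $b\mid m$. If it has positive $\nu$-mass, then $0<m\alpha\leq3Y$, and that mass is at most $1/Y$. So by \eqref{eq:rough} the deletion decreases $\nu(C)$ by at most $3\alpha^{-5}$. It is thus enough to check the hypotheses of Lemma \ref{lem:sieve} for the modified measures.

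These measures give $d\Z\times d'\Z$ the masses $\E_Yg$ and $\E g$, where $g$ is the indicator function of the set of points that are at distance less than $\frac12$ from an element of $\gamma\Z$ and from a \emph{different} element of $\gamma'\Z$. Define $\kappa>0$ by $\gamma\Z+\gamma'\Z=\kappa\Z$. The least common multiple of $\gamma$ and $\gamma'$ is $\gamma\gamma'/\kappa$. It is a period of $g$, and it is at most $dd'b\alpha\leq MZX$. Hence
$$\E_Yg=\E g+O(MZX/Y)=\E g+O(M^{-3}).$$
Up to translation by this period, each multiple of $\kappa$ occurs exactly once as the difference between an element of $\gamma\Z$ and an element of $\gamma'\Z$. Comparing a sum with an integral, as in the classical overlap estimate (see \cite[Chapter 4]{Harman}), we obtain
\[\E g=\frac\kappa{\gamma\gamma'}\sum_{i\neq0}\max\{0,1-|i|\kappa\}\leq\frac1{\gamma\gamma'}\int_{-1}^1(1-|t|)\,dt=\frac\rho{dd'}.\qedhere\]
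\end{proof}

For critical pairs a rough bound is enough, as long as it loses only a power of $u$.

\begin{lem}\label{lem:critical}
If $\beta<\alpha$ are elements of $B$ and $\{\alpha,\beta\}$ is $Y$-critical, then
$$\E_Yf_\alpha f_\beta\ll u^2w(\alpha)w(\beta)+\frac1{\alpha^5}.$$
\end{lem}

\begin{proof}
Let $a/b\in R_Z$, in lowest terms, attain the minimum in the definition of $\Delta(\alpha,\beta)$. Put
$$\eta=1-\frac{a\beta}{b\alpha},\qquad\qquad s=1+3Y|\eta|.$$
Then $0<|\eta|\leq4Z/Y$ and $s\leq13Z$. We have $b\geq2$, since otherwise $|\alpha-a\beta|=|\eta|\alpha<\frac12$, contradicting \eqref{eq:half}.

The quantity $Y\E_Yf_\alpha f_\beta$ is at most the number of pairs $(m,n)$ with
$$0<m\alpha\leq3Y,\qquad|m\alpha-n\beta|<1,\qquad\gcd(m,P_\alpha)=\gcd(n,P_\beta)=1.$$
We sort these pairs according to $h=ma-nb$. If $h=0$, then $b\mid m$, and by \eqref{eq:rough} there are at most $3Y/\alpha^5$ such pairs. In general
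$$m\alpha-n\beta=\eta\,m\alpha+\frac{\beta h}b.$$
It follows that $|h|\leq sb/\beta$, and that for fixed $h$ the number $m\alpha$ lies in an interval of length at most $\min\{3Y,2/|\eta|\}\leq12Y/s$.

Fix $h$ with $0<|h|\leq sb/\beta$. The integer solutions of $ma-nb=h$ have the form $(m_0+bt,n_0+at)$ with $t\in\Z$. The relevant values of $t$ lie in a block of $N$ consecutive integers, where
$$N=\left\lceil\frac{12Y}{s\alpha b}\right\rceil+1,\qquad\text{so that}\qquad M^3\leq N\ll\frac Y{s\alpha b}.$$
Let $P$ and $P'$ be the largest divisors of $P_\alpha$ and $P_\beta$ that are coprime to $abh$. Let $\nu$ be the distribution of $(m_0+bt,n_0+at)$ when $t$ is uniform in our block, and let $\nu'$ be its distribution when $t$ is uniform in $\{1,\ldots,PP'\}$.

Let $d\mid P$ and $d'\mid P'$. If $\gcd(d,d')=1$, then the conditions $d\mid m$ and $d'\mid n$ define one residue class of $t$ modulo $dd'$. Otherwise they have no solution, since a common prime factor of $m$ and $n$ divides $h$. So Lemma \ref{lem:sieve} applies with $\rho=1$. By the Chinese remainder theorem and the inequality $1-\frac2p\leq(1-\frac1p)^2$,
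$$\nu'(C)\leq\prod_{p\mid P}\left(1-\frac1p\right)\prod_{p\mid P'}\left(1-\frac1p\right)\ll\frac1{\log\alpha\log\beta}\prod_{p\mid abh}\left(1-\frac1p\right)^{-2}.$$
Since $ab|h|\leq13Z^4$, the last product is $O((\log\log Z)^2)=O(u^2)$. Lemma \ref{lem:sieve} now gives $\nu(C)\ll u^2/(\log\alpha\log\beta)$.

The number of our pairs with this value of $h$ is at most $N\nu(C)$. Therefore the number of pairs with $h\neq0$ is
\[\ll\frac{sb}\beta\cdot\frac Y{s\alpha b}\cdot\frac{u^2}{\log\alpha\log\beta}=Yu^2w(\alpha)w(\beta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $d\mid P_\alpha$ we have $\E\chi_{d\alpha}=1/(d\alpha)$ and $\E_Y\chi_{d\alpha}=1/(d\alpha)+O(1/Y)$. Let $\nu$ and $\nu'$ be the measures on $\Z\times\{0\}$ whose masses at $(m,0)$ are the means $\E_Y$ and $\E$ of the indicator function of $(m\alpha-\frac12,m\alpha+\frac12)$. Lemma \ref{lem:sieve}, with $P=P_\alpha$, $P'=1$ and $\rho=1/\alpha$, gives
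$$\E_Yf_\alpha=\E f_\alpha+O\left(\alpha^{-1}(\log X)^{-23}+M^{-1}\right).$$
By \eqref{eq:sums} it follows that $\E_Yf=\mu+O((\log X)^{-22})$.

Next, $f^2=f+2\sum_{\beta<\alpha}f_\alpha f_\beta$. By \eqref{eq:sums},
$$\sum_{\beta<\alpha}\left(\frac1{\alpha\beta(\log X)^{23}}+\frac1{\alpha^5}\right)\ll1.$$
As $\E f_\alpha f_\beta\geq0$ for the critical pairs, Lemmas \ref{lem:noncritical} and \ref{lem:critical} yield $\E_Yf^2\leq\E f^2+O(1+u^2K)$. Finally $\mu\ll u$, and so
\[\E_Y(f-\mu)^2=\E_Yf^2-2\mu\,\E_Yf+\mu^2\leq\E f^2-\mu^2+O(1+u^2K).\qedhere\]
\end{proof}

\section{Union of thickened progressions}\label{sec:union}

It remains to bound the variance of $f$ over a full period. We use the following form of the variance estimate of Koukoulopoulos, Maynard and Yang (\cite[Theorem 2]{KMY}).

\begin{theorem}[\cite{KMY}]\label{thm:KMY}
Let $\psi:\mathbb N\to[0,\frac12]$ have finite support. For real $t$ let $N(t)$ be the number of reduced fractions $a/q$, with $a\in\Z$ and $q\geq1$, such that $|t-a/q|<\psi(q)/q$. Let $\Psi=\int_0^1N(t)\,dt=\sum_q2\varphi(q)\psi(q)/q$, where $\varphi$ is Euler's function. Then for every $\varepsilon>0$,
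$$\int_0^1(N(t)-\Psi)^2\,dt\ll_\varepsilon(1+\Psi)^{1+\varepsilon},$$
where the implied constant depends only on $\varepsilon$.
\end{theorem}

After rescaling by the period $L$, the union of the sets $N_\alpha$ consists of all reduced fractions with certain denominators, and so this theorem applies to it. A similar passage to reduced fractions is used in \cite{KM} to deduce Catlin's conjecture from the Duffin--Schaeffer conjecture.

\begin{propos}\label{prop:global}
Let $B$, $f$ and $\mu$ be as in Section \ref{sec:overlap}. Then $\E(f-\mu)^2\ll_\varepsilon(1+\mu)^{1+\varepsilon}$ for every $\varepsilon>0$.
\end{propos}

\begin{proof}
Let $U=\bigcup_{\alpha\in B}N_\alpha$, and let $f^*(x)$ be the number of points of $U$ in $(x-\frac12,x+\frac12)$.

For $\alpha\in B$ put $q_\alpha=L/\alpha$. This is an integer divisible by $P_\alpha$. The fraction $m\alpha/L=m/q_\alpha$ has reduced denominator $q=q_\alpha/\gcd(m,q_\alpha)$. Because $P_\alpha\mid q_\alpha$, the integer $m$ is coprime to $P_\alpha$ if and only if $q_\alpha/q$ is. Thus $\frac1LN_\alpha$ is the set of all rational numbers whose reduced denominator lies in
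$$Q_\alpha=\{q\geq1\mid q\text{ divides }q_\alpha,\ \gcd(q_\alpha/q,P_\alpha)=1\}.$$
Define $\psi(q)=q/(2L)$ for $q\in\bigcup_\alpha Q_\alpha$, and $\psi(q)=0$ otherwise. Then $\psi\leq\frac14$, and in the notation of Theorem \ref{thm:KMY} we have $N(t)=f^*(Lt)$ and $\Psi=\E f^*\leq\mu$. Hence
\begin{equation}\label{eq:star}
\E(f^*-\E f^*)^2\ll_\varepsilon(1+\mu)^{1+\varepsilon}.
\end{equation}

We have $f-f^*=\sum_\alpha g_\alpha$, where $g_\alpha$ is the indicator function of
$$\Bigl(N_\alpha\cap\bigcup_{\beta\in B,\ \beta<\alpha}N_\beta\Bigr)+\left(-\tfrac12,\tfrac12\right).$$
Let $\beta<\alpha$ and write $\alpha/\beta=a/b$ in lowest terms. Then $b\geq2$ by \eqref{eq:half}, and $N_\alpha\cap N_\beta\subset b\alpha\Z$. By \eqref{eq:rough} this intersection is either empty or has gaps larger than $\alpha^5$. There are at most $2\alpha$ choices of $\beta$, so $\E g_\alpha^2=\E g_\alpha\leq2\alpha^{-4}$. By the triangle inequality in $L^2$ and \eqref{eq:sums},
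$$\left(\E(f-f^*)^2\right)^{1/2}\leq\sum_{\alpha\in B}\frac{\sqrt2}{\alpha^2}\ll1.$$
So the standard deviations of $f$ and $f^*$ differ by $O(1)$, and the claim follows from \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
Since $|A\cap[2^j,2^{j+1})|\leq2^j$, we may assume that $F_A(X)$, and therefore also $X$, exceeds a large absolute constant. Let $A_0=A\cap[3,X-1]$. Its total weight is at least $F_A(X)-2$.

Let $Y=2^j$ have the property stated in Proposition \ref{prop:round}, and let $B=\{\alpha'\mid\alpha\in A_0\}$. By \eqref{eq:move},
\begin{equation}\label{eq:shift}
|m\alpha-m\alpha'|\leq\tfrac1{10}\qquad\text{whenever }0<m\alpha'\leq3Y.
\end{equation}
It follows that $B\subset[2,X]$ and that $B$ satisfies \eqref{eq:half}. Define $f$ and $\mu$ as in Section \ref{sec:overlap}. By \eqref{eq:mean} we have $\mu\asymp F_A(X)$. The $Y$-critical pairs in $B$ have total weight $O(u^{-2})$, so Propositions \ref{prop:local} and \ref{prop:global} give
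\begin{equation}\label{eq:up}
\E_Y(f-\mu)^2\ll_\varepsilon F_A(X)^{1+\varepsilon}.
\end{equation}

Now let $\xi\in A\cap[Y,2Y)$ and $|x-\xi|\leq\frac14$. We claim that $f(x)=0$. Otherwise $|x-m\alpha'|<\frac12$ for some $\alpha\in A_0$ and some positive integer $m$. Then \eqref{eq:shift} gives $|m\alpha-\xi|<1$, which is impossible because $\xi\neq\alpha$ and $A$ is separated.

The intervals $[\xi-\frac14,\xi+\frac14]$ are disjoint, and each meets $[Y,2Y]$ in length at least $\frac14$. Consequently
\begin{equation}\label{eq:down}
\E_Y(f-\mu)^2\geq\frac{|A\cap[Y,2Y)|}{4Y}\,\mu^2.
\end{equation}
The theorem follows from \eqref{eq:up} and \eqref{eq:down}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $v=\log\log x$. We may assume that $\varepsilon<1$, that $x$ is large, and that $F_A(x)>\sqrt v$. Let $X$ be the least number with $F_A(X)\geq\sqrt v$. Then $16\leq X\leq x$ and $F_A(X)\leq\sqrt v+1$.

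Let $J=\lfloor\log X/\log2\rfloor$, and note that $J\geq\log X$. Splitting $(X,x]$ into dyadic intervals gives
$$F_A(x)-F_A(X)\ll\sum_{J\leq j\leq2\log x}\frac1j\cdot\frac{|A\cap[2^j,2^{j+1})|}{2^j}.$$
At most $2v^6J$ values of $j$ are exceptional in Theorem \ref{thm:dyadic}. Together they contribute at most
$$\sum_{J\leq j\leq J+2v^6J}\frac1j\ll\log v.$$
The other values contribute at most
$$c_3(\varepsilon)\,v^{-(1-\varepsilon)/2}\sum_{j\leq2\log x}\frac1j\ll_\varepsilon v^{(1+\varepsilon)/2}.$$
Hence $F_A(x)\ll_\varepsilon v^{(1+\varepsilon)/2}$.
\end{proof}

\section{Tightness of the bound $o(\log x)$}\label{sec:tight}

We turn to Theorem \ref{thm:lower}. It will follow from the fact that any finite separated set in $[3,\infty)$ can be extended by a block whose reciprocal sum has the largest possible order.

\begin{propos}\label{prop:extend}
Let $A_0\subset[3,\infty)$ be a finite, possibly empty, separated set. There is $c(A_0)>0$ such that for every sufficiently large integer $T$ one can find a finite set $A_1\subset[T^2,T^3]$ for which $A_0\cup A_1$ is separated and
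$$\sum_{\alpha\in A_1}\frac1\alpha\geq c(A_0)\log T.$$
\end{propos}

We construct $A_1$ from many random dilates of one primitive set $D$ of integers. The number of dilates that fit is limited by the size of the set of multiples of $D$. So we do not need $D$ to be large. We need it to be a positive proportion of its own set of multiples, and integers with twice the typical number of prime factors have this property.

\begin{lem}\label{lem:primitive}
For every sufficiently large integer $T$ there is a nonempty primitive set $D\subset\{1,\ldots,T\}$ such that the set $D^*=\{nd\mid d\in D,\ n\in\{1,\ldots,T\}\}$ satisfies
$$\sum_{m\in D^*}\frac1m\ll\sum_{d\in D}\frac1d.$$
\end{lem}

\begin{proof}
Let $\lambda=\log\log T$ and $r=\lceil2\lambda\rceil$. Let $D$ consist of the squarefree integers $d\leq T$ with $\omega(d)=r$. This set is primitive. Note that $(\lambda+O(1))^r\asymp\lambda^r$.

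Every $m\in D^*$ has $m\leq T^2$ and $\omega(m)\geq r$. With $\lambda_1=\sum_{p\leq T^2}\frac1{p-1}=\lambda+O(1)$ we get
$$\sum_{m\in D^*}\frac1m\leq\sum_{i\geq r}\frac{\lambda_1^i}{i!}\leq3\,\frac{\lambda_1^r}{r!}\ll\frac{\lambda^r}{r!},$$
because each term of the series is at most $\frac23$ of the one before it.

For the other direction let $\lambda_2=\sum_{100<p\leq T^{1/20}}1/p=\lambda+O(1)$, so that $r\leq3\lambda_2$. Choose primes $p_1,\ldots,p_r$ in $(100,T^{1/20}]$ independently, each equal to $p$ with probability $1/(p\lambda_2)$. The probability that two of them coincide is at most
$$\frac{r^2}{2\lambda_2^2}\sum_{p>100}\frac1{p^2}<\frac14.$$
The expectation of $\log(p_1\cdots p_r)$ is at most
$$\frac r{\lambda_2}\sum_{p\leq T^{1/20}}\frac{\log p}p\leq\frac3{20}\log T+O(1)\leq\frac14\log T.$$
By Markov's inequality the product exceeds $T$ with probability at most $\frac14$. So it belongs to $D$ with probability at least $\frac12$. It equals a given $d\in D$ with probability at most $r!/(d\lambda_2^r)$, and therefore
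\[\sum_{d\in D}\frac1d\geq\frac{\lambda_2^r}{2\,r!}\gg\frac{\lambda^r}{r!}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
Let $S$ be the set of real numbers at distance at least $1$ from $\alpha\Z$ for every $\alpha\in A_0$. We first show that for some $c'>0$, depending only on $A_0$, and all large $T$,
\begin{equation}\label{eq:S}
\int_{S\cap[T^2,T^3]}\frac{dy}y\geq c'\log T.
\end{equation}
Call $t$ a \emph{return time} if it is at distance less than $\frac14$ from $\alpha\Z$ for every $\alpha\in A_0$. The image of $\mathbb R$ in the torus $\prod_{\alpha\in A_0}\mathbb R/\alpha\Z$ is totally bounded. So there are $t_1,\ldots,t_s$ such that for every real $t$ one of the numbers $t-t_i$ is a return time. Hence the return times have bounded gaps. Since $A_0\subset[3,\infty)$, the interval $[t+\frac54,t+\frac74]$ lies in $S$ for every return time $t$. This proves \eqref{eq:S}.

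Take $D$ and $D^*$ from Lemma \ref{lem:primitive}, and put
$$\sigma=\sum_{m\in D^*}\frac1m,\qquad\qquad N=\left\lfloor\frac{T^3}{4\sigma}\right\rfloor.$$
As $\sigma\leq1+2\log T$, we have $N\geq T^3/(8\sigma)$. Choose $\theta_1,\ldots,\theta_N$ independently and uniformly in $[0,T^3]$. Call a pair $(d,i)\in D\times\{1,\ldots,N\}$ \emph{good} if
\begin{enumerate}
\item[(a)] $d\theta_i\in S\cap[T^2,T^3]$, and
\item[(b)] $|m\theta_j-d\theta_i|\geq1$ for all $m\in D^*$ and all $j\neq i$.
\end{enumerate}
Let $A_1$ be the set of the numbers $d\theta_i$ with $(d,i)$ good.

Suppose that $(d,i)$ and $(d',j)$ are good and that $|nd'\theta_j-d\theta_i|<1$ for a positive integer $n$. By (a) we have $n<(T^3+1)/T^2$. So $n\leq T$ and $nd'\in D^*$, and (b) forces $j=i$. Since $\theta_i\geq T^2/d\geq1$, we get $nd'=d$, and then $d'=d$ because $D$ is primitive. This shows that different good pairs give different numbers and that $A_1$ is separated. If $T^2\geq\alpha+1$ for all $\alpha\in A_0$, then $A_0\cup A_1$ is separated as well, because $A_1\subset S$.

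Given $\theta_i$, the probability that (b) fails for $(d,i)$ is at most
$$N\sum_{m\in D^*}\frac2{mT^3}=\frac{2N\sigma}{T^3}\leq\frac12.$$
The random variable $d\theta_i$ has density $1/(dT^3)$ on $[T^2,T^3]$. Hence the expectation of $\sum_{\alpha\in A_1}1/\alpha$ is at least
$$\frac12\sum_{d\in D}\frac N{dT^3}\int_{S\cap[T^2,T^3]}\frac{dy}y\geq\frac{c'\log T}{16\sigma}\sum_{d\in D}\frac1d\gg c'\log T,$$
by \eqref{eq:S} and Lemma \ref{lem:primitive}. For some choice of $\theta_1,\ldots,\theta_N$ the sum is at least its expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The first assertion is Proposition \ref{prop:extend} with $A_0=\emptyset$ and $T=\lfloor x^{1/3}\rfloor$.

For the second we add blocks one after another, as in Besicovitch's construction of a primitive set of positive upper density (\cite{Besicovitch}). Start with $A^{(0)}=\emptyset$. Given a finite separated set $A^{(i)}\subset[3,\infty)$, choose $T_i\geq i+2$ so large that Proposition \ref{prop:extend} applies and $3\delta(T_i^3)\leq c(A^{(i)})$. The proposition gives a finite separated set $A^{(i+1)}\supset A^{(i)}$, again in $[3,\infty)$, with
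$$H_{A^{(i+1)}}(T_i^3)\geq c(A^{(i)})\log T_i\geq\delta(T_i^3)\log(T_i^3).$$
The union of the increasing sequence of sets $A^{(i)}$ is separated and has the required property.
\end{proof}

\section{Further consequences}\label{sec:further}

Theorem \ref{thm:upper} shows that the behavior found in Theorem \ref{thm:lower} occurs only on a set of density zero, when $x$ is measured on the scale of $\log\log x$.

\begin{cor}\label{cor:most}
Let $A$ be separated, $0<\varepsilon<\frac12$ and $v\geq2$. For all $t\in[1,v]$ outside a set of measure $O_\varepsilon(v^{1-\varepsilon/2})$, the number $x=\exp(\exp t)$ satisfies
$$H_A(x)\leq\frac{\log x}{(\log\log x)^{\frac12-\varepsilon}}.$$
\end{cor}

\begin{proof}
Let $x_0=\exp(\exp v)$. Exchanging summation and integration and using Theorem \ref{thm:upper}, we get
$$\int_1^vH_A\bigl(\exp(\exp t)\bigr)e^{-t}\,dt\leq\sum_{\alpha\in A,\ \alpha\leq x_0}\frac1\alpha\int_{\log\log\alpha}^\infty e^{-t}\,dt=F_A(x_0)\ll_\varepsilon v^{(1+\varepsilon)/2}.$$
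Wherever the asserted inequality fails, the integrand on the left exceeds $v^{-\frac12+\varepsilon}$. The bound on the measure follows.
\end{proof}

In \cite{KLL} the problem is stated as one of Diophantine approximation, and it is solved for sets of positive upper logarithmic density. We can now treat sets of density zero as well.

\begin{cor}\label{cor:approx}
Let $0<c<\frac12$. Let $A\subset[2,\infty)$ have finitely many elements in each bounded interval, and suppose that $|A\cap[2,x]|\geq x/(\log\log x)^c$ for all large $x$. Then for every $\eta>0$ there are infinitely many pairs of distinct $\alpha,\beta\in A$ such that $|n\alpha-\beta|<\eta$ for some positive integer $n$.
\end{cor}

\begin{proof}
We may assume that $\eta\leq1$. If there are only finitely many such pairs, delete their members from $A$ and divide the remaining elements by $\eta$. The resulting set $A'$ is separated, and $|A'\cap[2,x]|\gg_\eta x/(\log\log x)^c$ for large $x$. Partial summation gives $F_{A'}(x)\gg_\eta(\log\log x)^{1-c}$ for large $x$, which contradicts Theorem \ref{thm:upper}.
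\end{proof}

\begin{urem}
Theorem \ref{thm:dyadic} gives a new proof of \eqref{eq:KLL}, in a stronger form: for every separated set $A$, either $F_A$ is bounded or $A$ has natural density zero. Indeed, for each fixed $X$ only finitely many $j$ are exceptional, so the upper density of $A$ is $O((1+F_A(X))^{-1/2})$, and we may let $X\to\infty$. Each of the two alternatives implies \eqref{eq:KLL} by partial summation.
\end{urem}

\end{document}
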